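\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\spl}[2]{#1\,|\,#2}

\begin{document}

\title{On two off-diagonal hypergraph Ramsey problems of Erd\H{o}s and Hajnal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Hajnal function $r_k(k+1,t;n)$ is known up to the constant on top of the tower when $3\le t\le k-2$.
We improve the lower bounds in the two remaining cases, $t=k-1$ and $t=k$, where the best constructions are towers of height $k-2$.
For $t=k-1$ and $k\ge6$ we raise the top of the tower from $n^{1/4}$ to $n^{3/2}\log n$; the upper bound has $n^2\log n$.
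For $t=k$ and $k\ge5$ we raise it from $n^{\Omega(\log\log n)}$ to $n^{\Omega(\log n/\log\log n)}$.
Both proofs step up from ordered hypergraphs in which some copies of the forbidden configuration are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Off-diagonal Ramsey theory asks how large a $k$-uniform hypergraph, or $k$-graph, can be if it avoids a fixed configuration and has no independent set of size $n$.
For configurations on $k+1$ vertices, the answer is recorded by a function that Erd\H{o}s and Hajnal~\cite{EH72} introduced in 1972.

\begin{definition}
For $2\le t\le k+1$, let $r_k(k+1,t;n)$ be the least $N$ such that every $k$-graph on $N$ vertices has $k+1$ vertices spanning at least $t$ edges, or an independent set of size $n$.
\end{definition}

Put $T_1(x)=x$ and $T_{j+1}(x)=2^{T_j(x)}$.
Erd\H{o}s and Hajnal conjectured that $r_k(k+1,t;n)=T_{t-1}(n^{\Theta(1)})$ for $2\le t\le k$, and Mubayi and Suk~\cite{MS20} proved that
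\begin{equation}\label{eq:upper}
 r_k(k+1,t;n)\le T_{t-1}\bigl(O(n^{k-t+1}\log n)\bigr)\qquad(3\le t\le k).
\end{equation}
Fox and He~\cite{FH21} showed that \eqref{eq:upper} is sharp for $k=t=3$.
Recently, Mulrenin and Pohoata~\cite{MP} showed that it is sharp for $t=3$, and for $4\le t\le k-2$ with $k-t$ even.
Independently, Bai, Hu, Liu, and Wang~\cite{BHLW} obtained these results and also settled $4\le t\le k-2$ with $k-t$ odd.

This leaves $t=k-1$ and $t=k$.
In the first case, Mubayi, Suk, and Zhu~\cite{MSZ} found the height of the tower by proving that $r_k(k+1,k-1;n)\ge T_{k-2}(\Omega(n^{1/4}))$, while the top of the tower in \eqref{eq:upper} is $n^2\log n$.
Our first result closes most of the gap between these exponents.

\begin{theorem}\label{thm:A}
For every fixed $k\ge6$, we have
\[
 r_k(k+1,k-1;n)\ge T_{k-2}\bigl(\Omega(n^{3/2}\log n)\bigr).
\]
\end{theorem}

The case $t=k$ is the last open case of the conjecture.
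Here the best lower bound, $T_{k-2}(n^{\Omega(\log\log n)})$, is due to Fan, Hu, Lin, and Lu~\cite{FHLL}.
Our second result improves it.

\begin{theorem}\label{thm:B}
For every fixed $k\ge5$, we have
\[
 r_k(k+1,k;n)\ge T_{k-2}\bigl(n^{\Omega(\log n/\log\log n)}\bigr).
\]
\end{theorem}

Neither theorem matches \eqref{eq:upper}.
We do not know whether $3/2$ can be replaced by $2$ in Theorem~\ref{thm:A}, and Theorem~\ref{thm:B} is still one exponential short of the conjecture.
Our arguments also do not cover the smallest cases, $r_5(6,4;n)$ and $r_4(5,4;n)$.

Earlier bounds were proved by treating these two smallest cases and then applying the stepping-up method~\cite{EHR65}.
We use the fact that stepping up needs less than this.
The input hypergraph is ordered, and it may have four edges on $k+1$ vertices, provided that the first $k$ of those vertices do not form an edge.
This freedom lets us add edges that would otherwise be forbidden, and these edges sharply restrict the shape of an independent set.

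Throughout, logarithms are base $2$, implicit constants may depend on $k$, and $\alpha(H)$ is the independence number of $H$.

\subsection*{Organization}
Section~\ref{sec:step} sets up the language of binary trees and proves the stepping-up lemma for ordered hypergraphs.
We prove Theorem~\ref{thm:A} in Section~\ref{sec:A} and Theorem~\ref{thm:B} in Section~\ref{sec:B}.

\section{Stepping up from ordered hypergraphs}\label{sec:step}

A \emph{face} of a set is a subset obtained by deleting one element.
If the set is ordered, its \emph{initial face} is obtained by deleting the largest element.

\begin{definition}
Let $H$ be a $k$-graph on an ordered vertex set.
The \emph{weight} of a $(k+1)$-set is the number of its faces that are edges of $H$, with the initial face counted twice.
We call $H$ \emph{light} if every $(k+1)$-set has weight at most $4$.
\end{definition}

\subsection{Trees}
We describe stepping up in terms of binary trees, as in~\cite{HNWY}.
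Let $W$ be a finite ordered set, and order $V=\{0,1\}^W$ lexicographically.
Each nonempty $S\subseteq V$ is the set of leaves of a binary tree, defined recursively.
If $|S|\ge2$, the root has \emph{level} $a$, where $a\in W$ is the first coordinate that is not constant on $S$.
Its left and right subtrees are the trees of $\{x\in S:x(a)=0\}$ and $\{x\in S:x(a)=1\}$.

The leaves increase from left to right, and levels strictly increase along any path from the root.
The tree of $S\setminus\{x\}$ is obtained by deleting the leaf $x$ and suppressing its parent; all other levels are unchanged.

By a \emph{node} we mean a vertex of the tree that is not a leaf, so there are $|S|-1$ nodes.
A node is a \emph{cherry} if both its children are leaves, and a \emph{fork} if neither is.
When $|S|\ge2$, there is one more cherry than there are forks.
We say that $S$ has \emph{split} $\spl pq$ if the left and right subtrees of the root have $p$ and $q$ leaves.
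To describe the \emph{shape} of $S$, we write $1$ for a leaf, $2$ for the tree with two leaves, and $(A,B)$ for the tree with left subtree $A$ and right subtree $B$.
Thus every triple has shape $(1,2)$ or $(2,1)$.

We call $S$ a \emph{right comb} if every node has a leaf as its left child, and a \emph{left comb} if every node has a leaf as its right child.
A \emph{comb} is a set of either kind, and its \emph{level set} is the set of levels of its nodes.
We will use two elementary facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A set is a right comb if and only if it has no triple of shape $(2,1)$, and a left comb if and only if it has no triple of shape $(1,2)$.
A set that is not a comb has four consecutive elements containing triples of both shapes, so at most four of its faces are combs.
\item\label{T2} If $S$ is a comb with level set $A$, then the faces of $S$ are combs whose level sets are the faces of $A$.
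The initial face of $A$ arises twice, by deleting either leaf of the cherry, and every other face of $A$ arises once.
\end{enumerate}
Fact~\ref{T1} follows by considering the first coordinates at which consecutive elements of $S$ differ.
This sequence is increasing precisely for right combs and decreasing precisely for left combs.

\begin{lemma}\label{lem:path}
Let $H$ be a $k$-graph on $W$, and let $S\subseteq V$ contain no comb whose level set is an edge of $H$.
Then every path from the root of $S$ contains at most $2\alpha(H)$ nodes.
In particular, if $S$ has $c$ cherries, then $|S|\le 1+2c\,\alpha(H)$.
\end{lemma}

\begin{proof}
Extend the path to a leaf $x$.
For each node at which it turns right, choose a leaf in the left subtree of that node.
Any $k$ of these leaves, together with $x$, form a right comb whose levels are those of the corresponding nodes.
Hence there are at most $\alpha(H)$ right turns, and likewise at most $\alpha(H)$ left turns.
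The last assertion holds because every node lies on a path from the root to a cherry.
\end{proof}

\subsection{The stepping-up lemma}
The additional edges in the case $k=4$ below are those used in the concluding remarks of~\cite{MSZ}.

\begin{lemma}\label{lem:step}
Let $k\in\{4,5\}$, and let $H$ be a light $k$-graph on $W$.
There is a $(k+1)$-graph $H'$ on $2^{|W|}$ vertices in which every $k+2$ vertices span at most four edges, and
\[
 \alpha(H')\le
 \begin{cases}
 (2\alpha(H)+1)^2&\text{if }k=4,\\
 4\alpha(H)+1&\text{if }k=5.
 \end{cases}
\]
\end{lemma}

\begin{proof}
The edges of $H'$ are the combs in $V=\{0,1\}^W$ whose level set is an edge of $H$, together with some \emph{extra} edges.
For $k=4$, the extra edges are the $5$-sets of shape $((1,2),2)$.
For $k=5$, they are the $6$-sets with three cherries.

Let $S$ be a $(k+2)$-set, and suppose first that none of its faces is an extra edge.
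If $S$ is a comb, then by \ref{T2} the number of edges it spans is the weight of its level set, which is at most $4$.
Otherwise $S$ spans at most four edges by \ref{T1}.

Now suppose that some face is an extra edge.
No face of an extra edge is a comb.
Indeed, for $k=4$ these faces have shape $(2,2)$ or $((1,2),1)$, and for $k=5$ they have at least two cherries.
Any two faces of $S$ share $k$ elements, so every edge in $S$ is extra.
If $k=4$, then at most four faces of $S$ have split $\spl32$, and we are done.
If $k=5$, then $S$ consists of three cherries and one further leaf $x$.
An extra edge must omit $x$ or a leaf of a cherry that is the sibling of $x$, so there are at most three.

Finally, let $S$ be independent in $H'$.
If $k=5$, then $S$ has at most two cherries, and Lemma~\ref{lem:path} gives the result.
If $k=4$, then the left subtree of any fork has no triple of shape $(1,2)$, so it is a left comb and contains no fork.
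Consequently all forks lie on one path, since the last common ancestor of two incomparable forks would be a fork with one of them in its left subtree.
By Lemma~\ref{lem:path} there are at most $2\alpha(H)$ forks, and therefore $|S|\le1+2\alpha(H)(2\alpha(H)+1)$.
\end{proof}

For the later steps we use a result of Mubayi and Suk.

\begin{theorem}[Mubayi--Suk~\cite{MS20}, Theorem 7]\label{thm:MS}
For $k\ge6$ and $t\ge5$, we have
\[
 r_k(k+1,t;2kn)>2^{r_{k-1}(k,t-1;n)-1}.
\]
\end{theorem}

\section{The Ramsey number \texorpdfstring{$r_k(k+1,k-1;n)$}{rk(k+1,k-1;n)}}\label{sec:A}

In this section we construct a light $5$-graph with independence number $O(m)$ on $T_3(\Omega(m^{3/2}\log m))$ vertices, and deduce Theorem~\ref{thm:A}.

\subsection{Two hypergraphs on the levels}
For a $3$-graph $\Gamma$ on an ordered set, the \emph{link} of a vertex $a$ will mean the graph of pairs $bc$ with $a<b<c$ and $abc\in\Gamma$.
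The next lemma combines the pair labels of Conlon, Fox, and Sudakov~\cite{CFS10} with the triple labels of Mubayi and Suk~\cite{MS20}.

\begin{lemma}\label{lem:baseA}
Let $g$ be a sufficiently large even integer and let $m=g^2$.
For some $N=2^{\Omega(m^{3/2}\log m)}$, there are a $3$-graph $\Gamma$ and a $4$-graph $C$ on $[N]$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{i} no link of $\Gamma$ contains $K_g$;
\item\label{ii} if $a<b<c<d$ form an edge of $C$, then $abc,abd\in\Gamma$;
\item\label{iii} every five vertices span at most two edges of $C$;
\item\label{iv} $\alpha(C)<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=m^{-1/10}$, $M=\lfloor m^{g/30}\rfloor$, and $N=\lfloor M^{m/25}\rfloor$.
Consider the random graph $G(M,p)$.
Its expected number of copies of $K_g$ is at most $(Mp^{(g-1)/2})^g=o(1)$.
By the Chernoff bound, a fixed set of $m/4$ vertices spans fewer than $\frac p2\binom{m/4}2$ edges with probability $\exp(-\Omega(m^{19/10}))$, and there are $\exp(O(m^{3/2}\log m))$ such sets.
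We may therefore fix a $K_g$-free graph $G$ on $M$ vertices in which every $m/4$ vertices span $\Omega(pm^2)$ edges.

Choose $\varphi:[N]^{(2)}\to V(G)$ uniformly at random.
For $a<b<c$, put $abc$ in $\Gamma$ if $\varphi(ab)$ and $\varphi(ac)$ are adjacent in $G$.
A clique in a link gives a clique of the same size in $G$, so \ref{i} holds.

Fix an $m$-set $X$, with lower half $X_1$ and upper half $X_2$.
Call $a\in X_1$ \emph{poor} if the labels $\varphi(ab)$ with $b\in X_2$ take fewer than $m/4$ values.
In that case at least $m/4$ of these labels repeat an earlier one, which has probability at most
\[
 2^{m/2}(m/M)^{m/4}\le M^{-m/5}.
\]
These events are independent for different $a$, so $X_1$ has at least $m/4$ poor vertices with probability at most $2^{m/2}M^{-m^2/20}=o(N^{-m})$.
Fix $\varphi$ for which this happens for no $X$.
Then every $m$-set spans $\Omega(pm^3)$ edges of $\Gamma$.

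Call a quadruple $a<b<c<d$ \emph{good} if $abc,abd\in\Gamma$.
In any $m$-set, the average number of edges of $\Gamma$ beginning with a given pair $ab$ is $\Omega(pm)$.
By convexity, the set contains $\Omega(p^2m^4)$ good quadruples.
Each shares a triple with fewer than $4m$ others, so we can choose $\Omega(p^2m^3)=\Omega(m^{14/5})$ of them with no two sharing a triple.

Now choose $\psi:[N]^{(3)}\to[4]$ uniformly at random.
Let $C$ consist of the good quadruples $e=\{v_1<\dots<v_4\}$ with $\psi(e\setminus\{v_i\})=i$ for every $i$.
Then \ref{ii} holds.
A fixed $m$-set is independent in $C$ with probability at most $(1-4^{-4})^{\Omega(m^{14/5})}$, whereas $N^m=\exp(O(m^{5/2}\log m))$.
Hence \ref{iv} holds for some $\psi$.

For \ref{iii}, let $A=\{v_1<\dots<v_5\}$, and suppose that $A\setminus\{v_i\}$ and $A\setminus\{v_j\}$ are edges of $C$, where $i<j$.
The label of their common triple equals both $j-1$ and $i$, so $j=i+1$.
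Three indices cannot be pairwise consecutive, so $A$ spans at most two edges.
\end{proof}

\subsection{A light $5$-graph}
Take $\Gamma$ and $C$ from Lemma~\ref{lem:baseA}, and let $V=\{0,1\}^{[N]}$.
We define a $5$-graph $H$ on $V$ by declaring a $5$-set to be an edge in the following cases.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} It is a comb whose level set is an edge of $C$.
\item\label{A2} It has shape $(1,(2,2))$ and $abc\notin\Gamma$, where $a$, $b$, $c$ are the levels of the root, its right child, and the right cherry.
\item\label{A3} It has shape $((1,2),2)$.
\item\label{A4} It has shape $((2,1),2)$ and $abc\notin\Gamma$, where $a$ is the level of the root and $b<c$ are the levels in its left subtree.
\end{enumerate}
Note that no edge has split $\spl23$, that an edge with split $\spl41$ is a left comb, and that an edge with split $\spl14$ is a right comb or has shape $(1,(2,2))$.

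\begin{lemma}\label{lem:lightA}
The $5$-graph $H$ is light.
\end{lemma}

\begin{proof}
Let $S=\{x_1<\dots<x_6\}$, and write $S_i=S\setminus\{x_i\}$, so that $S_6$ is the initial face.
It suffices to find three non-edges among the faces, or two non-edges one of which is $S_6$.
If $S$ is a comb, then it spans at most three edges by \ref{T2} and Lemma~\ref{lem:baseA}\ref{iii}.
Assume that it is not a comb, and consider its split.

\smallskip\noindent\emph{Split $\spl24$ or $\spl33$.}
At least three faces have split $\spl23$, and these are non-edges.

\smallskip\noindent\emph{Split $\spl42$.}
The faces $S_5$ and $S_6$ have the same shape and levels, so we may assume that both are edges.
They are then left combs, with level set $\{a<b<c<d\}\in C$.
The faces $S_1,S_2,S_3$ have shape $((2,1),2)$, and the triples tested in \ref{A4} are $abc$, $abc$, and $abd$.
These belong to $\Gamma$ by Lemma~\ref{lem:baseA}\ref{ii}, so all three faces are non-edges.

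\smallskip\noindent\emph{Split $\spl51$.}
For $i\le5$, the face $S_i$ can be an edge only if $S_6\setminus\{x_i\}$ is a left comb, and in particular has split $\spl31$.
If $S_6$ has split $\spl14$, $\spl23$, or $\spl32$, this holds for at most two $i$, and $S$ spans at most three edges.
Suppose that $S_6$ has split $\spl41$.
It is not a left comb, since $S$ is not a comb.
So $S_6$ is a non-edge, and it contains a triple of shape $(1,2)$.
The two other faces containing this triple are also non-edges.

\smallskip\noindent\emph{Split $\spl15$.}
For $i\ge2$, the face $S_i$ can be an edge only if $S_1\setminus\{x_i\}$ is a right comb or has shape $(2,2)$.
We distinguish cases by the split of $S_1$.
\begin{itemize}
\item If it is $\spl41$, then $S_2,\dots,S_5$ are non-edges.
\item If it is $\spl32$, then $S_5$ and $S_6$ are non-edges.
\item If it is $\spl23$, then $S_1$ is a non-edge.
The faces $S_2$ and $S_3$ have the same shape and levels, so we may assume that both are edges.
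They are then right combs, with level set $\{a<b<c<d\}\in C$.
Now $S_5$ and $S_6$ have shape $(1,(2,2))$, and the triple tested in \ref{A2} is $abc\in\Gamma$.
Hence both are non-edges.
\item If it is $\spl14$, then $U=\{x_3,\dots,x_6\}$ is not a right comb.
If $U$ has shape $(2,2)$, then $S_5$ and $S_6$ have shape $(1,(1,(2,1)))$ and are non-edges.
Otherwise $S_1$ and $S_2$ are non-edges, and so is the face formed by $x_1$, $x_2$, and a triple of shape $(2,1)$ in $U$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:indA}
We have $\alpha(H)\le3m$.
\end{lemma}

\begin{proof}
Let $S$ be independent in $H$, and consider a fork at level $a$.
Any three leaves of its left subtree and two leaves of its right subtree form a $5$-set with split $\spl32$.
By \ref{A3}, the left subtree is therefore a left comb.
By \ref{A4}, its levels form a clique in the link of $a$, so it has at most $g-1$ nodes.

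In particular, no fork has another fork in its left subtree.
As in the proof of Lemma~\ref{lem:step}, the forks lie on one path.
List them from the top as $u_1,\dots,u_r$, with levels $a_1<\dots<a_r$; each lies in the right subtree of the previous one.
For $1<i<j\le r$, choose one leaf in the left subtree of $u_1$, two leaves in the left subtree of $u_i$, and one leaf in each subtree of $u_j$.
These five leaves have shape $(1,(2,2))$, so \ref{A2} gives $a_1a_ia_j\in\Gamma$.
Thus $a_2,\dots,a_r$ form a clique in the link of $a_1$, and $r\le g$.

It follows that at most $g(g-1)$ nodes lie in the left subtrees of forks.
The remaining nodes form a path from the root, so by \ref{A1} and Lemma~\ref{lem:path} there are at most $2\alpha(C)<2m$ of them.
Hence $|S|\le g(g-1)+2m\le3m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Given a large $n$, let $g$ be the largest even integer with $12g^2+2\le n$, so that $m=g^2=\Theta(n)$.
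By Lemmas~\ref{lem:lightA} and~\ref{lem:indA}, we may apply Lemma~\ref{lem:step} to $H$.
It gives a $6$-graph on $2^{2^N}$ vertices with at most four edges on any seven vertices and with independence number at most $12m+1<n$.
Therefore
\[
 r_6(7,5;n)>2^{2^N}=T_4\bigl(\Omega(n^{3/2}\log n)\bigr).
\]
The result for $k\ge7$ follows by induction from Theorem~\ref{thm:MS} with $t=k-1$.
\end{proof}

\begin{remark*}
Theorem~\ref{thm:A} cannot be improved just by sharpening Lemma~\ref{lem:baseA}.
Conditions \ref{ii} and \ref{iv} give $\alpha(\Gamma)<m$.
Together with \ref{i}, this forces $\log N=O(gm\log m)$ by the vertex on-line argument of~\cite{CFS10}.
Since our bound on $\alpha(H)$ is of order $m+g^2$, the choice $m=g^2$ is optimal.
\end{remark*}

\section{The Ramsey number \texorpdfstring{$r_k(k+1,k;n)$}{rk(k+1,k;n)}}\label{sec:B}

We now construct a light $4$-graph.
We use a coloring of pairs of levels to play the shapes $(2,2)$ and $((1,2),1)$ against each other.
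Du, Hu, Liu, and Wang~\cite{DHLW} used a similar device to bound $r_4(6,n)$.
Here we combine it with a sparse graph that has no large clique.

\subsection{A graph and a coloring on the levels}
Let $m$ be sufficiently large, and put
\[
 s=\left\lfloor\frac{\log m}{\log\log m}\right\rfloor,\qquad N=\lfloor m^{s/30}\rfloor,\qquad q=\lceil3\log N\rceil.
\]
Given a graph $J$ on $[N]$ and a coloring $\phi:[N]^{(2)}\to\{0,1\}$, call a triple $a<b<c$ \emph{special} if it is a triangle of $J$ with
\[
 \phi(ab)=1\qquad\text{and}\qquad\phi(ac)=\phi(bc)=0.
\]

\begin{lemma}\label{lem:baseB}
There are $J$ and $\phi$ such that $J$ contains no $K_s$, the coloring $\phi$ has no monochromatic $K_q$, and every $m$-set contains a special triple.
\end{lemma}

\begin{proof}
Take $J=G(N,p)$ with $p=m^{-1/10}$, and choose $\phi$ uniformly at random, independently of $J$.
The expected numbers of the two kinds of clique are at most $(Np^{(s-1)/2})^s$ and $2N^q2^{-\binom q2}$, and both are $o(1)$.
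Every $m$-set contains $\Omega(m^2)$ triples with no two sharing a pair, and these are special independently with probability $p^3/8$.
So the probability that some $m$-set has no special triple is at most $N^m\exp(-\Omega(m^{17/10}))=o(1)$.
\end{proof}

\subsection{A light $4$-graph}
Fix such $J$ and $\phi$, and let $V=\{0,1\}^{[N]}$.
We define a $4$-graph $H$ on $V$ as follows.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} A comb is an edge if and only if its level set is special.
\item\label{B2} Consider a set of shape $(2,2)$ whose root, left cherry, and right cherry have levels $a$, $b$, $c$.
It is a non-edge if $\phi(ab)=1$.
It is also a non-edge if $\phi(ac)=1$ and at least one of $ab,ac$ lies in $J$.
Otherwise it is an edge.
\item\label{B3} Consider a set of shape $((1,2),1)$ with levels $a<b<c$.
It is a non-edge if $\phi(ab)=0$.
It is also a non-edge if $\phi(bc)=0$ and at least one of $ab,bc$ lies in $J$.
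Otherwise it is an edge.
\item\label{B4} A set of shape $(1,(2,1))$ is a non-edge.
\end{enumerate}
Note that an edge with split $\spl13$ is a right comb, and that an edge with split $\spl31$ and levels $a<b<c$ has $\phi(ab)=1$.

\begin{lemma}\label{lem:lightB}
The $4$-graph $H$ is light.
\end{lemma}

\begin{proof}
Let $S=\{x_1<\dots<x_5\}$ and $S_i=S\setminus\{x_i\}$.
We may assume that $S_5$ is an edge, and we must find two faces that are non-edges.
Let $a$ be the level of the root.

\smallskip\noindent\emph{Split $\spl14$.}
Suppose that $S$ is a right comb with levels $a<b<c<d$.
Then $abc$ is special, so $\phi(ac)=\phi(bc)=0$, and neither $acd$ nor $bcd$ is special.
Otherwise $S_1$ contains a triple of shape $(2,1)$, and each such triple forms a non-edge with $x_1$.
There are at least two such triples unless $S_1$ has shape $(1,(2,1))$, in which case $S_1$ is itself a non-edge.

\smallskip\noindent\emph{Split $\spl23$.}
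The faces $S_1$ and $S_2$ have the same shape and levels, say $a<b<c$.
If they were edges, they would be right combs with $\phi(ab)=1$ and $ab\in J$.
But then $S_5$ would have shape $(2,2)$ with its right cherry at level $b$, and would be a non-edge by \ref{B2}.

\smallskip\noindent\emph{Split $\spl32$.}
The edge $S_5$ has split $\spl31$ and levels $a<b<c$, so $\phi(ab)=1$.
Deleting from $S$ either leaf of the cherry of $S_5$ leaves a set of shape $(2,2)$ with its left cherry at level $b$.
These two faces are non-edges by \ref{B2}.

\smallskip\noindent\emph{Split $\spl41$.}
We distinguish cases by the split of the edge $S_5$.
\begin{itemize}
\item If it is $\spl31$, with levels $b<c<d$, then $\phi(bc)=1$.
Deleting from $S$ either leaf of the cherry leaves a left comb with level set $abc$, which is not special.
\item If it is $\spl13$, then $S_5$ is a right comb whose levels $b<c<d$ form a special triple.
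The faces $S_1$ and $S_2$ have shape $((1,2),1)$, with levels $acd$ and $abd$.
The pairs $cd$ and $bd$ lie in $J$ and have color $0$, so both faces are non-edges by \ref{B3}.
\item If it is $\spl22$, let $b$, $c$, $d$ be the levels of the root, left cherry, and right cherry of $S_5$.
The faces $S_3$ and $S_4$ are left combs with level set $abc$, so we may assume that this triple is special.
Then $ab,bc\in J$.
Since $S_5$ is an edge, \ref{B2} gives $\phi(bd)=0$.
Now $S_1$ and $S_2$ have shape $((1,2),1)$ and levels $abd$, so both are non-edges by \ref{B3}.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:indB}
We have $\alpha(H)\le5m^4$.
\end{lemma}

\begin{proof}
Let $S$ be independent in $H$.
By \ref{B1} and Lemma~\ref{lem:path}, every path from the root has fewer than $2m$ nodes, and it suffices to show that $S$ has at most $2m^3$ cherries.

For a node $u$, let $L(u)$ and $R(u)$ be the sets of nodes in its left and right subtrees.
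When $v$ lies below $u$, we write $uv$ for the pair of their levels.
Rules \ref{B2} and \ref{B3} give the following.
\begin{enumerate}[label=(\alph*)]
\item\label{Fa} If $v\in L(u)$, $w\in R(u)$, and $\phi(uv)=0$, then $\phi(uw)=1$ and at least one of $uv,uw$ lies in $J$.
\item\label{Fb} If $v\in L(u)$, $w\in R(v)$, and $\phi(uv)=1$, then $\phi(vw)=0$ and at least one of $uv,vw$ lies in $J$.
\end{enumerate}

At each fork $u$ we designate exactly one of the two turns as \emph{costly}.
It is the right turn if $uw\in J$ for all $w\in R(u)$, and the left turn otherwise.
Let $P$ be a path from the root to a cherry.
The forks at which $P$ makes a costly right turn form a clique in $J$.
So do those at which it makes a costly left turn.
Indeed, if $u$ and $v\in L(u)$ are two such forks, there are $w\in R(u)$ and $w'\in R(v)$ with $uw,vw'\notin J$.
Then \ref{Fa} or \ref{Fb} gives $uv\in J$, according to the value of $\phi(uv)$.
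Thus $P$ makes fewer than $2s$ costly turns.

Call a fork $u$ \emph{pure} if $\phi(uv)=1$ for all $v\in L(u)$.
By \ref{Fa}, an impure fork $u$ has $\phi(uw)=1$ for all $w\in R(u)$.
Let $z$ be the first pure fork at which $P$ turns left, if there is one.
Call a fork on $P$ \emph{free} if it is impure or lies strictly below $z$.
We divide the free forks into four classes, each of which is a monochromatic clique under $\phi$.
\begin{itemize}
\item The pure ones at which $P$ turns left form a clique of color $1$, by definition.
\item The pure ones at which $P$ turns right form a clique of color $0$.
Each such $v$ lies in $L(z)$, so $\phi(zv)=1$, and \ref{Fb} gives $\phi(vw)=0$ for all $w\in R(v)$.
\item The impure ones at which $P$ turns right form a clique of color $1$, as noted above.
\item The impure ones at which $P$ turns left form a clique of color $0$.
If $u$ and $v\in L(u)$ are two of them, then $\phi(vw)=1$ for all $w\in R(v)$, so \ref{Fb} gives $\phi(uv)=0$.
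\end{itemize}
Hence $P$ has fewer than $4q$ free forks.

Record the position of $z$ on $P$, or that $z$ does not exist.
Record also the set of $i\in[4q]$ such that $P$ makes the costly turn at its $i$th free fork.
These data determine $P$, as we see by walking down from the root.
At a node with exactly one leaf child, $P$ moves to the other child.
At a pure fork, it turns right until the position of $z$ is reached, and it turns left at $z$.
Every other fork is free, and the recorded set specifies the turn there.

Since $2eq/s\le\log m$ for large $m$, the number of cherries is at most
\[
 2m\sum_{i\le2s}\binom{4q}{i}\le2m\left(\frac{2eq}{s}\right)^{2s}\le2m(\log m)^{2s}\le2m^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Given a large $n$, let $m$ be the largest integer with $(10m^4+1)^2<n$.
Then $m=\Theta(n^{1/8})$ and $N=n^{\Omega(\log n/\log\log n)}$.
By Lemmas~\ref{lem:lightB} and~\ref{lem:indB}, we may apply Lemma~\ref{lem:step} to $H$.
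It gives a $5$-graph on $2^{2^N}$ vertices with at most four edges on any six vertices and no independent set of size $n$.
Therefore
\[
 r_5(6,5;n)>T_3\bigl(n^{\Omega(\log n/\log\log n)}\bigr).
\]
The result for $k\ge6$ follows by induction from Theorem~\ref{thm:MS} with $t=k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLW} H.~Bai, X.~Hu, K.~Liu, and G.~Wang, \emph{Hypergraph Ramsey numbers via oriented palette constructions}, arXiv:2611.30248.

\bibitem{CFS10} D.~Conlon, J.~Fox, and B.~Sudakov, \emph{Hypergraph Ramsey numbers}, J. Amer. Math. Soc. \textbf{23} (2010), 247--266.

\bibitem{DHLW} L.~Du, X.~Hu, R.~Liu, and G.~Wang, \emph{The Erd\H{o}s--Hajnal hypergraph Ramsey problem for $r_4(6,n)$}, arXiv:2609.26563.

\bibitem{EH72} P.~Erd\H{o}s and A.~Hajnal, \emph{On Ramsey like theorems. Problems and results}, in: Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972), 123--140.

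\bibitem{EHR65} P.~Erd\H{o}s, A.~Hajnal, and R.~Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{FHLL} C.~Fan, X.~Hu, Q.~Lin, and X.~Lu, \emph{New bounds of two hypergraph Ramsey problems}, preprint.

\bibitem{FH21} J.~Fox and X.~He, \emph{Independent sets in hypergraphs with a forbidden link}, Proc. Lond. Math. Soc. \textbf{123} (2021), 384--409.

\bibitem{HNWY} X.~He, J.~Nie, Y.~Wigderson, and H.-H.~H.~Yu, \emph{Off-diagonal Ramsey numbers for linear hypergraphs}, arXiv:2507.05641.

\bibitem{MS20} D.~Mubayi and A.~Suk, \emph{The Erd\H{o}s--Hajnal hypergraph Ramsey problem}, J. Eur. Math. Soc. \textbf{22} (2020), 1247--1259.

\bibitem{MSZ} D.~Mubayi, A.~Suk, and E.~Zhu, \emph{A note on the Erd\H{o}s--Hajnal hypergraph Ramsey problem}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:2003.00074.

\bibitem{MP} E.~Mulrenin and C.~Pohoata, \emph{On some off-diagonal hypergraph Ramsey problems}, arXiv:2611.32594.

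\end{thebibliography}

\end{document}
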